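\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=22truemm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title[Prescribed K-homology and duality of extensions]{Prescribed K-homology \\ and duality of extensions without the UCT}
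\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pennig and Sogabe proved that a unital essential extension of $A$ by the compacts has a strongly K-theoretic dual if $A$ is separable, nuclear, satisfies the UCT and has finitely generated K-groups. We settle the existence problem for semisplit extensions of arbitrary separable unital $C^*$-algebras: a dual exists if and only if the K-homology of $A$ is countable, and its quotient can be chosen simple and purely infinite. Finite generation of K-theory is neither necessary nor sufficient. The proof rests on a realization theorem obtained from property (T). It shows in particular that any four countable abelian groups are the K-theory and K-homology groups of a separable $C^*$-algebra.
\end{abstract}

\maketitle

\section{Introduction}

Kasparov's bivariant theory contains the K-theory $K_*(A)$ and the K-homology $K^*(A)$ of a separable $C^*$-algebra, and several dualities exchange the two. For a single algebra there is Spanier--Whitehead K-duality \cite{KP,KS}. For extensions there is the strong K-theoretic duality of K.~Matsumoto \cite{M}. Two unital essential extensions
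\[
\bK\to E\to A,\qquad \bK\to F\to B
\]
are dual in this sense if the exact sequence of extension groups of each quotient is isomorphic to the K-theory sequence of the other extension, in such a way that extension classes correspond to classes of units (see Def.~\ref{def:dual}).

Matsumoto showed that the Toeplitz extensions of the Cuntz--Krieger algebras of a matrix and of its transpose form such a pair. U.~Pennig and T.~Sogabe \cite[Thm.~1.2]{PS} then proved that a dual, with a UCT Kirchberg algebra as quotient, exists whenever $A$ is nuclear, satisfies the universal coefficient theorem (UCT) and has finitely generated K-groups. Their proof uses the exactness of Spanier--Whitehead K-duality and the reciprocal algebras of \cite{S}. Reciprocality has since been developed further for UCT Kirchberg algebras with finitely generated K-groups \cite{MS1,MS2}. We know of no existence theorem for dual extensions beyond that of \cite{PS}.

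In this paper we determine exactly when a dual exists. The quotient $B$ of a dual has to satisfy
\begin{equation}\label{eq:swap}
K_*(B)\cong K^{*+1}(A),\qquad K^*(B)\cong K_{*+1}(A).
\end{equation}
Since $B$ is separable, $K^*(A)$ must be countable. Under the hypotheses of \cite{PS} the first isomorphism implies the second. In general one has to prescribe K-theory and K-homology separately, and our first main theorem says that this can always be done.

\begin{thm}[Thm.~\ref{thm:real}]\label{intro1}
Let $J$ be a separable UCT $C^*$-algebra, let $M^0,M^1$ be countable abelian groups, and let $\beta^i\colon M^i\to K^i(J)$ be homomorphisms. Then there are a separable $C^*$-algebra $Z$, an element $\gamma\in KK(J,Z)$ and isomorphisms $K^i(Z)\cong M^i$ such that $\gamma$ induces an isomorphism on K-theory and induces $\beta^i$ on K-homology.

In particular, any four countable abelian groups occur as $K_0(Z),K_1(Z),K^0(Z),K^1(Z)$.
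\end{thm}

The building blocks are extensions of contractible $C^*$-algebras by algebras of compact operators, made from the representations of $SL_3(\Z)$. In every representation of such an extension, a spectral gap makes certain partial traces asymptotically multiplicative on the essential commutant (Lem.~\ref{lem:gap}). We use this twice. It yields a way to remove the K-homology of any algebra without changing its K-theory. It also yields algebras whose K-homology can be computed exactly and is free abelian of countably infinite rank.

The use of property (T) to produce non-semisplit extensions is due to S.~Wassermann \cite{W}; see also \cite{O,MT}, and \cite{Ki} for non-semisplit extensions of cones. G.~Skandalis used property (T) to show that the UCT and the half-exactness of KK-theory can fail \cite{Sk1,Sk2}, and spectral gaps also underlie the counterexamples in \cite{HLS}. In those works the gap is an obstruction, whereas we need it to determine the K-homology completely. The last step of that computation is modelled on the proof of excision in \cite[Chap.~5]{HR}.

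Our second main theorem applies Thm.~\ref{intro1} to extensions. As is customary for non-nuclear algebras, extension groups are formed from semisplit extensions. For nuclear algebras this is no restriction.

\begin{thm}[Thm.~\ref{thm:main}]\label{intro2}
Let $A$ be a separable unital $C^*$-algebra, and let $\bK\to E\to A$ be a unital essential semisplit extension. It has a strongly K-theoretic dual $\bK\to F\to B$ if and only if $K^0(A)$ and $K^1(A)$ are countable. In that case $B$ can be chosen simple and purely infinite. If $A$ has a nuclear Spanier--Whitehead K-dual $D(A)$, then $B$ can be chosen to be a Kirchberg algebra KK-equivalent to $SD(A)$.
\end{thm}

For UCT algebras, countability of $K^*(A)$ is equivalent to finite generation of $K_*(A)$ \cite[Sec.~4.4]{KPW}. The last sentence of Thm.~\ref{intro2}, which follows the idea of \cite{PS}, then gives back the theorem of Pennig and Sogabe. Outside the UCT class the two conditions are unrelated. There are extensions with $K_0(A)=\mathbb{Q}$ that have a dual, and extensions with $K_*(A)=0$ that have none (Ex.~\ref{ex:fg}). There are also extensions that have a dual although $A$ has no Spanier--Whitehead K-dual (Ex.~\ref{ex:nosw}), so the method of \cite{PS} cannot give the general result.

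Our construction does not stay within nuclear algebras. We do not decide whether $B$ can be chosen nuclear for every nuclear $A$ with countable K-homology. By the above, a negative answer would give a nuclear counterexample to the UCT.

Section~2 contains notation and three standard tools. Thm.~\ref{intro1} is proved in Section~3. In Section~4 we translate semisplit extensions into exact triangles, and in Section~5 we prove Thm.~\ref{intro2} and give the examples. An algebraic statement about presentations of abelian groups is deferred to the appendix.

\section{Notation}

Hilbert spaces are separable. So are $C^*$-algebras, apart from multiplier algebras, essential commutants, and their ideals and quotients. We write $\bK$ for the compact operators on $\ell^2(\N)$, $e\in\bK$ for a rank one projection, and $\cQ$ for the Calkin algebra. Quotient maps $\cM(N)\to\cM(N)/N$ are denoted by $\pi$. For Hilbert space operators, $T\equiv T'$ means that $T-T'$ is compact. The algebra $A^+$ is $A$ with a new unit adjoined, $\otimes$ is the minimal tensor product, and $SA=C_0(0,1)\otimes A$. The mapping cone of an inclusion $\xi\colon B\to A$ is
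\[
C_\xi=\{f\in C_0((0,1],A)\mid f(1)\in B\},
\]
and $\ev\colon C_\xi\to B$ is evaluation at $1$. For unital $A$, the unital inclusion $\C\to A$ is called $u_A$.

We refer to \cite{B} for KK-theory and put $K^i(A)=KK^i(A,\C)$. Kasparov products are written as compositions. The category $KK$ is triangulated, $c_0$-direct sums are countable coproducts in it, and tensoring with an algebra preserves exact triangles \cite{MN}. We display an exact triangle as $C\to B\to A$, omitting the connecting morphism. A morphism is a \emph{$K_*$-equivalence} (resp.\ \emph{$K^*$-equivalence}) if it induces an isomorphism on K-theory (resp.\ K-homology). For a countable set $I$, we denote by $\Z^{(I)}\subset\Z^I$ the finitely supported functions, so that $K_0(c_0(I))=\Z^{(I)}$ and $K^0(c_0(I))=\Z^I$.

For a representation $\rho\colon A\to\bB(H)$, let
\[
\fD_\rho=\{T\in\bB(H)\mid [T,\rho(a)]\equiv0\text{ for all }a\in A\}.
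\]
If $A$ is unital, $\rho$ is called \emph{ample} if it is unital and $\pi\circ\rho$ is injective. In this case we write $\fD(A)=\fD_\rho$.

\begin{thm}\label{thm:tools}
Let $A$ be a separable $C^*$-algebra.
\begin{enumerate}[(1)]
\item \textup{(Paschke duality \cite{P}, \cite[Thm.~8.4.3]{HR})} One has $K_i(\fD(A^+))\cong K^{i+1}(A)$. The class in $K^0(A)$ of a unitary $U$ pairs with a projection $p\in A$ to give the index of $\rho(p)U\rho(p)$ on the range of $\rho(p)$.
\item \textup{(Stinespring, Voiculescu; see \cite[Chap.~3]{HR})} Let $A$ be unital, $\rho\colon A\to\bB(H)$ ample and $L\colon A\to\bB(H')$ completely positive. Then there is a bounded operator $V\colon H'\to H$ with $L(a)\equiv V^*\rho(a)V$ for all $a\in A$.
\item \textup{(Arveson \cite{A})} The maps $A\to\cQ$ having a completely positive contractive lift form a closed set in the point-norm topology.
\end{enumerate}
\end{thm}

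\section{Prescribing K-theory and K-homology}

This section is devoted to the following theorem.

\begin{thm}\label{thm:real}
Let $J$ be a separable UCT $C^*$-algebra, and let $\beta^i\colon M^i\to K^i(J)$, $i=0,1$, be homomorphisms from countable abelian groups. There are a separable $C^*$-algebra $Z$, a $K_*$-equivalence $\gamma\in KK(J,Z)$ and isomorphisms $K^i(Z)\cong M^i$ under which $\gamma^*=\beta^i$.
\end{thm}

\subsection{Extensions with a spectral gap}

Let $p_k$ be the $k$-th prime and $n_k=p_k(p_k+1)$. The $n_k$ are even and increasing. By Chebyshev's estimate $p_k\asymp k\log(k+1)$, there is a constant $\kappa$ with
\begin{equation}\label{eq:kappa}
n_l\le\kappa n_k\qquad\text{whenever } l\le36k.
\end{equation}
The group $\Gamma=SL_3(\Z)$ acts doubly transitively on the $n_k+1$ points of the projective plane over $\mathbb{F}_{p_k}$. The functions with sum zero therefore give an irreducible unitary representation on $\C^{n_k}$. Fix a symmetric generating set $\{s_1,\dots,s_d\}$ of $\Gamma$ containing $1$, and let $u^k=(u^k_1,\dots,u^k_d)$ be its image in $\bM_{n_k}$. Since $\Gamma$ has property (T) \cite{BHV}, there is $\theta\in(0,1)$ such that $\frac1d\sum_is_i$ has norm at most $\theta$ in every unitary representation without nonzero invariant vectors.

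For a tuple $x=(x_1,\dots,x_d)$ in a $C^*$-algebra $A$, put
\[
\Delta_k(x)=\frac1d\sum_{i=1}^dx_i\otimes\overline{u_i^k}\in A\otimes\bM_{n_k},
\]
where the bar is entrywise conjugation. Let $\omega_k$ be the projection onto the vector $\sum_a\delta_a\otimes\delta_a\in\C^{n_k}\otimes\C^{n_k}$. Schur's lemma gives
\begin{equation}\label{eq:gap}
\Delta_k(u^k)\omega_k=\omega_k,\qquad\|\Delta_k(u^k)-\omega_k\|\le\theta,\qquad\|\Delta_k(u^l)\|\le\theta\quad(l\ne k).
\end{equation}

We call $x$ \emph{gapped} if all $x_i$ are contractions and $\|\Delta_k(x)\|\le\theta$ for all $k$. Let $\cG_r$ be the universal $C^*$-algebra generated by $r$ gapped tuples $c^1,\dots,c^r$. The endomorphisms $c^j\mapsto tc^j$, $t\in[0,1]$, show that $\cG_r$ is contractible.

\begin{dfn}
Let $N=\bigoplus_{l\in I}\bK(V_l)$ for countably many nonzero Hilbert spaces $V_l$. A \emph{block family} in $N$ consists of a set $\Sigma\subset\N$ and isometries $v_k\colon\C^{n_k}\to V_{l(k)}$, $k\in\Sigma$, whose range projections $z_k=v_kv_k^*\in N$ are mutually orthogonal. Its tuple is
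\[
x=\sum_{k\in\Sigma}v_ku^kv_k^*\in\cM(N)^d,
\]
where the sum converges strictly.
\end{dfn}

By \eqref{eq:gap}, $\Delta_k(x)$ differs from an element of norm at most $\theta$ by an element of $N\otimes\bM_{n_k}$. Hence $\pi(x)$ is gapped. Thus $r$ block families with tuples $x^1,\dots,x^r$ define a $*$-homomorphism $\tau\colon\cG_r\to\cM(N)/N$ with $\tau(c^j)=\pi(x^j)$. The \emph{associated algebra} is the pull-back
\[
W=\{(m,c)\in\cM(N)\oplus\cG_r\mid\pi(m)=\tau(c)\},\qquad0\to N\to W\xrightarrow{q}\cG_r\to0.
\]
It is generated by $N$ and the tuples $w^j=(x^j,c^j)$.

Every representation $\rho\colon W\to\bB(H)$ decomposes as
\begin{equation}\label{eq:dec}
H=H_\infty\oplus\bigoplus_{l\in I}V_l\otimes H_l,\qquad\rho(m,c)=\rho_\infty(c)\oplus\bigoplus_{l\in I}m_l\otimes1,
\end{equation}
where $H_\infty=(\rho(N)H)^\perp$. For a nonzero projection $z\in\bK(V_l)$, the normalized trace of $\bB(zV_l)$ gives a unital completely positive map
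\[
\Phi_z\colon\bB(H)\to\bB(H_l),\qquad\Phi_z(T)=(\mathrm{tr}\otimes\mathrm{id})(\rho(z)T\rho(z)).
\]
If $z$ is written as a sum of rank one projections $f$, then $\Phi_z$ is the average of the maps $\Phi_f$. An operator in $\fD_\rho$ commutes modulo compacts with the partial isometries joining rank one projections. Consequently
\begin{equation}\label{eq:indep}
\Phi_z(T)\equiv\Phi_{z'}(T)\qquad\text{for }T\in\fD_\rho\text{ and nonzero projections }z,z'\in\bK(V_l).
\end{equation}

\begin{lem}\label{lem:gap}
Let $\rho$ be a representation of $W$. Fix one of the block families, with index set $\Sigma$, projections $z_k$ and tuple $w\in W^d$.
\begin{enumerate}[(1)]
\item For a contraction $h\in\bB(H)$, the norm of $\Delta_k(h\rho(w)h^*)$ is at most $\theta+\|\Phi_{z_k}(h^*h)\|$ if $k\in\Sigma$, and at most $\theta$ otherwise.
\item For $T\in\fD_\rho$ there are numbers $\varepsilon_k\to0$ such that, for all $k\in\Sigma$ and $T'\in\bB(H)$, the operator
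\[
\Phi_{z_k}(T'T)-\Phi_{z_k}(T')\Phi_{z_k}(T)
\]
is compact and has norm at most $\varepsilon_k\|T'\|$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k\in\Sigma$, define an isometry
\[
\Omega_k\colon H_{l(k)}\to H\otimes\C^{n_k},\qquad\Omega_k\zeta=n_k^{-1/2}\sum_a(v_k\delta_a\otimes\zeta)\otimes\delta_a.
\]
Then $\Phi_{z_k}(T)=\Omega_k^*(T\otimes1)\Omega_k$. Put $P_k=\Omega_k\Omega_k^*$ for $k\in\Sigma$, and $P_k=0$ otherwise. By \eqref{eq:dec}, $\rho(w)$ is the direct sum of a gapped tuple and the tuples $u^{k'}\otimes1_{H_{l(k')}}$, $k'\in\Sigma$. So \eqref{eq:gap} gives
\[
\Delta_k(\rho(w))=P_k+R_k,\qquad R_kP_k=0,\qquad\|R_k\|\le\theta.
\]
For $k\in\Sigma$ one has $\|(h\otimes1)P_k(h^*\otimes1)\|=\|\Omega_k^*(h^*h\otimes1)\Omega_k\|$. This proves (1).

For (2), write $\Delta=\Delta_k(\rho(w))$. We have $1-\Delta=(1-R_k)(1-P_k)$ and $\Delta\Omega_k=\Omega_k=(\rho(z_k)\otimes1)\Omega_k$. Therefore
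\begin{align*}
(1-P_k)(T\otimes1)\Omega_k&=(1-R_k)^{-1}[T\otimes1,\Delta]\Omega_k\\
&=(1-R_k)^{-1}\frac1d\sum_i\Bigl([T,\rho(w_i)]\rho(z_k)\otimes\overline{u_i^k}\Bigr)\Omega_k.
\end{align*}
This operator is compact, and its norm is at most
\[
\varepsilon_k:=(1-\theta)^{-1}\max_i\|[T,\rho(w_i)]\rho(z_k)\|.
\]
The commutators are compact and the $z_k$ are mutually orthogonal, so $\varepsilon_k\to0$. The operator in (2) equals $\Omega_k^*(T'\otimes1)(1-P_k)(T\otimes1)\Omega_k$, and the claim follows.
\end{proof}

\subsection{Removing K-homology}

Put $b_1=0$ and $b_{k+1}=b_k+n_k/2$. Let $v_k\colon\C^{n_k}\to\ell^2(\N)$ be the isometry $\delta_a\mapsto\delta_{b_k+a}$, and let $z_k=v_kv_k^*$. Then $z_kz_{k'}=0$ for $|k-k'|\ge2$, while $z_kz_{k+1}$ is a projection of rank $n_k/2$. The even and the odd $k$ thus form two block families in $\bK$. We denote the associated algebra by $X$, so that
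\[
0\to\bK\to X\to\cG_2\to0.
\]

\begin{prop}\label{prop:kill}
For every separable $C^*$-algebra $Y$, the map
\[
j_Y\colon Y\to Y\otimes_{\max}X,\qquad y\mapsto y\otimes e,
\]
is a $K_*$-equivalence and induces the zero map on K-homology.
\end{prop}

\begin{proof}
The quotient of $Y\otimes_{\max}X$ by the ideal $Y\otimes\bK$ is the contractible algebra $Y\otimes_{\max}\cG_2$. This gives the first claim.

For the second it is enough to treat $K^1$, since $Y$ may be replaced by $SY$. Let $\alpha\in K^1(Y\otimes_{\max}X)$. Each of the inclusions
\[
Y\otimes_{\max}X\subset Y^+\otimes_{\max}X\subset Y^+\otimes_{\max}X^+
\]
is the inclusion of the ideal in a split extension, so $\alpha$ extends to the last algebra. Hence $\alpha$ is given by commuting representations $\sigma$ of $Y$ and $\rho$ of $X$ on a Hilbert space $H$, and by an operator $T=T^*\in\fD_\sigma\cap\fD_\rho$ with $T^2\equiv1$.

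Write $H=H_\infty\oplus(\ell^2(\N)\otimes H_1)$ as in \eqref{eq:dec}. On the second summand $\sigma$ has the form $1\otimes\sigma_1$, and $j_Y^*\alpha$ is the class of $(H_1,\sigma_1,\Phi_e(T))$. Put $T_k=\Phi_{z_k}(T)$. By \eqref{eq:indep} all $T_k$ are compact perturbations of $\Phi_e(T)$. We claim that, for $y\in Y$,
\begin{equation}\label{eq:three}
\|[T_k,\sigma_1(y)]\|\to0,\qquad\|T_k^2-1\|\to0,\qquad\|T_k-T_{k+1}\|\to0.
\end{equation}

Since $\rho(z_k)\to0$ strongly, $\|\Phi_{z_k}(K)\|\to0$ for every compact $K$. The first limit follows because $[T_k,\sigma_1(y)]=\Phi_{z_k}([T,\sigma(y)])$. The second follows from $T^2\equiv1$ and Lem.~\ref{lem:gap}~(2), applied to both block families with $T'=T$. For the third, let $z\le z_k$ be a projection of rank $m>0$. Then $\Phi_{z_k}(\rho(z)T)=\frac m{n_k}\Phi_z(T)$ and $\Phi_{z_k}(\rho(z))=\frac m{n_k}$. Lem.~\ref{lem:gap}~(2) with $T'=\rho(z)$ yields
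\[
\|\Phi_z(T)-T_k\|\le\frac{n_k}m\varepsilon_k.
\]
We apply this to $z=z_kz_{k+1}$, which lies under both $z_k$ and $z_{k+1}$, and obtain $\|T_k-T_{k+1}\|\le2\varepsilon_k+2\kappa\varepsilon_{k+1}$. This proves \eqref{eq:three}.

Extend $(T_k)$ by linear interpolation to a path $(T_t)_{t\ge1}$. By \eqref{eq:three}, the functions $T_t^2-1$ and $[T_t,\sigma_1(y)]$ belong to $C_0([1,\infty),\bK(H_1))$. So the path defines an element of $KK^1(Y,C_0[1,\infty))$ whose evaluation at $1$ is $j_Y^*\alpha$. This group vanishes because $C_0[1,\infty)$ is contractible.
\end{proof}

\begin{cor}\label{cor:factor}
\begin{enumerate}[(1)]
\item For every separable $Q$ there is a $K_*$-equivalence $Q\to Q_\infty$ in $KK$ which factors through $j_Q$ and satisfies $K^*(Q_\infty)=0$.
\item Every morphism $f\in KK(J,Y)$ between separable $C^*$-algebras is the composition of a $K_*$-equivalence $\gamma\in KK(J,Z)$ and a $K^*$-equivalence $\delta\in KK(Z,Y)$.
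\end{enumerate}
\end{cor}

\begin{proof}
(1) Put $Q_0=Q$ and $Q_{n+1}=Q_n\otimes_{\max}X$. Let $s$ be the endomorphism of $\bigoplus_nQ_n$ given by the maps $j_{Q_n}$. Form the homotopy colimit, that is, an exact triangle
\[
\bigoplus_nQ_n\xrightarrow{1-s}\bigoplus_nQ_n\to Q_\infty.
\]
By Prop.~\ref{prop:kill}, we have $K_*(Q_\infty)=\varinjlim K_*(Q_n)=K_*(Q)$, and $1-s$ induces the identity on $\prod_nK^*(Q_n)$. Hence $K^*(Q_\infty)=0$.

(2) Choose an exact triangle $J\xrightarrow{f}Y\to Q$. Complete the composition $Y\to Q\to Q_\infty$ to an exact triangle $Z\xrightarrow{\delta}Y\to Q_\infty$. Then $\delta$ is a $K^*$-equivalence. The identity of $Y$ and the morphism $Q\to Q_\infty$ extend to a morphism of triangles. Its first component $\gamma$ satisfies $\delta\circ\gamma=f$, and it is a $K_*$-equivalence by the five lemma.
\end{proof}

\subsection{Algebras with free K-homology}

For $I\subset\N$, put $N_I=\bigoplus_{l\in I}\bM_{n_l}$. The \emph{tautological} block family in $N_I$ has $\Sigma=I$, $l(k)=k$ and $v_k=1$.

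\begin{prop}\label{prop:free}
Let $W$ be associated with finitely many block families in $N_I$. Assume that one of them is tautological and that all of them satisfy $l(k)\le36k$. Let $\eta\colon c_0(I)\to W$ send the $l$-th minimal projection to the matrix unit $e_{11}\in\bM_{n_l}$. Then $K^1(W)=0$, and $\eta^*\colon K^0(W)\to\Z^I$ is injective with image $\Z^{(I)}$.
\end{prop}

\begin{proof}
In \eqref{eq:dec}, take all $H_l$ infinite dimensional and let $\rho_\infty$ be an ample representation of $\cG_r^+$. This gives an ample representation $\rho$ of $W^+$. Write $\fD=\fD_\rho$ and $\Phi_l=\Phi_{1_l}$, where $1_l$ is the unit of $\bM_{n_l}$. By Lem.~\ref{lem:gap}~(2) for the tautological family, the $\Phi_l$ induce a $*$-homomorphism
\[
\Phi\colon\fD\to\mathcal{R}:=\prod_{l\in I}\bB(H_l)\Big/\bigoplus_{l\in I}\bK(H_l).
\]
It is surjective, since $\fD$ contains $0\oplus\bigoplus_l1\otimes T_l$ for every bounded family $(T_l)$. Its kernel $\fI$ contains $\bK(H)$ and the projection $P_\infty$ onto $H_\infty$. We first show that $P_\infty$ is full in $\fI$.

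\emph{Step 1: a lifting.} Let $T\in\fI$ with $0\le T\le1$. Since $\Phi_l(T^2)$ is compact, the positive operator matrix $\rho(1_l)T^2\rho(1_l)$ has compact diagonal entries and is therefore compact. Thus $T\rho(N)\subset\bK(H)$, and there is a completely positive contraction
\[
\psi\colon\cG_r^+\to\bB(H)/\bK(H),\qquad\psi(q(a))=\pi(T\rho(a)T)=\pi(T^2\rho(a))\quad(a\in W^+).
\]
We show that $\psi$ has a completely positive lift.

Fix $m\in\N$. As $T^{2/m}\in\fI$, there are finite rank projections $f_l\in\bB(H_l)$, almost all zero, with
\[
\|(1-f_l)\Phi_l(T^{2/m})(1-f_l)\|\le1/m\qquad(l\in I).
\]
The contraction $h=T^{1/m}(1-\sum_l1\otimes f_l)$ satisfies $h\equiv T^{1/m}$ and $\|\Phi_l(h^*h)\|\le1/m$ for all $l$. For a projection $z_k$ of any of the block families, \eqref{eq:kappa} gives
\[
0\le\Phi_{z_k}(h^*h)\le\frac{n_{l(k)}}{n_k}\Phi_{l(k)}(h^*h)\le\frac\kappa m.
\]
Put $\lambda_m=\theta/(\theta+\kappa/m)$. By Lem.~\ref{lem:gap}~(1), all the tuples $\lambda_mh\rho(w^j)h^*$ are gapped. Hence there is a unital representation $\sigma_m\colon\cG_r^+\to\bB(H)$ with $\sigma_m(c^j)=\lambda_mh\rho(w^j)h^*$.

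Let $a$ be a word of length $n\ge0$ in the $w_i^j$ and their adjoints. Since $\pi(T)$ commutes with $\pi(\rho(W))$,
\[
\pi\bigl(T\sigma_m(q(a))T\bigr)=\lambda_m^n\,\pi\bigl(T^{2+2n/m}\rho(a)\bigr)\longrightarrow\psi(q(a))\qquad(m\to\infty).
\]
The elements $q(a)$ span a dense subspace of $\cG_r^+$. So $\psi$ is a point-norm limit of liftable maps, and it is liftable by Thm.~\ref{thm:tools}~(3).

\emph{Step 2: fullness.} Apply Thm.~\ref{thm:tools}~(2) to $\rho_\infty$ and a lift of $\psi$. We obtain $V=P_\infty V\in\bB(H)$ with $V^*\rho(a)V\equiv T^2\rho(a)$ for all $a\in W^+$. In the expansion
\[
[\rho(a),V]^*[\rho(a),V]=V^*\rho(a^*a)V-V^*\rho(a^*)V\rho(a)-\rho(a^*)V^*\rho(a)V+\rho(a^*)V^*V\rho(a),
\]
each of the four products is a compact perturbation of $T^2\rho(a^*a)$. Hence $V\in\fD$. Moreover $T^2\equiv V^*P_\infty V$. The closed ideal of $\fD$ generated by $P_\infty$ contains $\bK(H)$, so it contains $T$. As $T$ was an arbitrary positive contraction in $\fI$, this ideal equals $\fI$.

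\emph{Step 3: the K-groups.} The inclusion of a full corner induces an isomorphism on K-theory. This also holds for the non-separable algebra $\fI$, which is the directed union of separable subalgebras in which $P_\infty$ is full. We have $P_\infty\fI P_\infty=\fD(\cG_r^+)$, and $\cG_r$ is contractible. Thus $K_*(\fI)=0$ by Thm.~\ref{thm:tools}~(1), and $\Phi$ induces isomorphisms
\[
K^{i+1}(W)\cong K_i(\fD)\cong K_i(\mathcal{R}).
\]
The K-theory of $\prod_l\bB(H_l)$ vanishes by an Eilenberg swindle. Therefore $K_0(\mathcal{R})=0$, and the Fredholm indices of the components identify $K_1(\mathcal{R})$ with $\Z^{(I)}$.

Finally, let $U$ be a unitary matrix over $\fD$. The $l$-th coordinate of $\eta^*[U]$ is the index of $\Phi_{e_{11}}(U)$, where $e_{11}\in\bM_{n_l}$. By \eqref{eq:indep} this is the index of $\Phi_l(U)$. So $\eta^*$ is the isomorphism $K^0(W)\cong\Z^{(I)}$ just obtained.
\end{proof}

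\subsection{Proof of Thm.~\ref{thm:real}}

Let $I_0,I_1$ be countably infinite sets, and let $\Lambda=(\Lambda_{lk})_{l\in I_1,k\in I_0}$ be an integer matrix. The \emph{weight} of a row or column is the sum of the absolute values of its entries. We call $\Lambda$ \emph{locally finite} if all rows and columns have finite weight, and \emph{sparse} if they have weight at most $3$. A locally finite matrix is an element of
\[
KK(c_0(I_0),c_0(I_1))=\Hom(\Z^{(I_0)},\Z^{(I_1)}).
\]
It acts on $K^0$ by its transpose $\Lambda^t$, which maps $\Z^{(I_1)}$ into $\Z^{(I_0)}$.

\begin{lem}\label{lem:matrix}
Let $\Lambda$ be sparse. There are $*$-homomorphisms $\eta_i\colon c_0(I_i)\to W_i$, $i=0,1$, satisfying the conclusion of Prop.~\ref{prop:free}, and an element $t\in KK(W_0,W_1)$ with $t\circ\eta_0=\eta_1\circ\Lambda$.
\end{lem}

\begin{proof}
Consider the multigraph on $I_0\sqcup I_1$ with $|\Lambda_{lk}|$ edges between $k$ and $l$. Adding a path through all vertices gives a connected graph of degree at most $5$. Let $\nu\colon I_0\sqcup I_1\to\N$ be a breadth-first enumeration of it. The neighbours of the $m$-th vertex then have numbers at most $5m+1\le6m$. We regard $I_0$ as a subset of $\N$ via $\nu$, and $I_1$ as a subset of $\N$ via $6\nu$. With these labels,
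\[
\Lambda_{lk}\ne0\quad\Longrightarrow\quad k\le l\le36k.
\]

Colour the edges of the original multigraph with five colours so that edges with a common vertex have different colours. Separating signs, we obtain $\Lambda=\sum_{j=2}^r\epsilon_j\Lambda_j$. Here $\epsilon_j=\pm1$, and $\Lambda_j$ is the matrix of an injection $l_j\colon\Sigma_j\to I_1$, defined on a subset $\Sigma_j\subset I_0$, with $k\le l_j(k)\le36k$. The standard inclusions $v_{j,k}\colon\C^{n_k}\to\C^{n_{l_j(k)}}$, $k\in\Sigma_j$, form a block family in $N_{I_1}$.

Let $W_1$ be associated with the tautological family in $N_{I_1}$, given the index $j=1$, and these $r-1$ families. Let $W_0$ be associated with the tautological family in $N_{I_0}$ alone. Prop.~\ref{prop:free} applies to both. For $j\ge2$, consider the $*$-homomorphism
\[
\cM(N_{I_0})\oplus\cG_1\to\cM(N_{I_1})\oplus\cG_r
\]
given by $(m_k)\mapsto\sum_{k\in\Sigma_j}v_{j,k}m_kv_{j,k}^*$ on the first summand and by $c^1\mapsto c^j$ on the second. It maps $N_{I_0}$ into $N_{I_1}$ and $w^1$ to $w^j$. So it restricts to $t_j\colon W_0\to W_1$, and $t_j\circ\eta_0=\eta_1\circ\Lambda_j$. Put $t=\sum_j\epsilon_j[t_j]$.
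\end{proof}

The remaining ingredient is algebraic and is proved in the appendix.

\begin{prop}\label{prop:pres}
Let $J$ be a separable UCT $C^*$-algebra, and let $\beta\colon M\to K^0(J)$ be a homomorphism from a countable abelian group. There are a sparse matrix $\Lambda$, an exact sequence
\[
0\to\Z^{(I_1)}\xrightarrow{\Lambda^t}\Z^{(I_0)}\xrightarrow{p}M\to0
\]
and an element $a\in KK(J,c_0(I_0))$ such that $\Lambda\circ a=0$ and $a^*|_{\Z^{(I_0)}}=\beta\circ p$.
\end{prop}

\begin{proof}[Proof of Thm.~\ref{thm:real}]
Apply Prop.~\ref{prop:pres} to $\beta^0$, and apply Lem.~\ref{lem:matrix} to the resulting matrix. Choose an exact triangle $Y_0\to W_0\xrightarrow{t}W_1$. The maps $\eta_i^*$ identify $t^*\colon K^0(W_1)\to K^0(W_0)$ with $\Lambda^t\colon\Z^{(I_1)}\to\Z^{(I_0)}$. Since $K^1(W_i)=0$, we get $K^0(Y_0)=M^0$ and $K^1(Y_0)=0$.

We have $t\circ\eta_0\circ a=\eta_1\circ\Lambda\circ a=0$, so $\eta_0\circ a$ lifts to $f_0\in KK(J,Y_0)$. Then $f_0^*\circ p=a^*|_{\Z^{(I_0)}}=\beta^0\circ p$, that is, $f_0^*=\beta^0$.

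The same argument for $SJ$, together with Bott periodicity, gives $f_1\in KK(J,Y_1)$ with $K^0(Y_1)=0$, $K^1(Y_1)=M^1$ and $f_1^*=\beta^1$. Factor $(f_0,f_1)\in KK(J,Y_0\oplus Y_1)$ as $\delta\circ\gamma$ by Cor.~\ref{cor:factor}~(2). Then $\gamma$ and the isomorphisms $\delta^*\colon M^i\to K^i(Z)$ have the required properties.
\end{proof}

\section{Semisplit extensions and exact triangles}

\subsection{Extension groups}

Let $A$ be separable and unital. In this section and the next, an \emph{extension of $A$} is a unital essential extension $\bK\to E\to A$ that is semisplit, i.e., has a unital completely positive section. We recall some facts from \cite[Sec.~15]{B} and \cite[Chaps.~3 and 5]{HR}.

The strong and the weak unitary equivalence classes of extensions of $A$ form groups $\Ext_s(A)$ and $\Ext_w(A)$. Sending an extension to its class in $KK^1(A,\bK)$ identifies $\Ext_w(A)$ with $K^1(A)$. We write $[E]_s$ for the strong class of $E$. For an ample representation $\rho$, define
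\[
\iota_A\colon\Z=K_1(\cQ)\to\Ext_s(A),\qquad\iota_A(n)=[\Ad u\circ\pi\circ\rho]_s,
\]
where $u\in\cQ$ is a unitary of index $n$. There is an exact sequence
\begin{equation}\label{eq:ext}
0\to K_1(\fD(A))\to K_1(\fD(A)/\bK)\to\Z\xrightarrow{\iota_A}\Ext_s(A)\to\Ext_w(A)\to0.
\end{equation}
Paschke duality identifies the map into $\Z$ with $u_A^*\colon K^0(A)\to K^0(\C)$.

\subsection{The triangle of an extension}

Let $\xi_E\colon\bK+\C1_E\to E$ be the inclusion. The classes $[1],[e]$, in this order, give a KK-equivalence $\C^2\to\bK+\C1_E$. So the mapping cone of $\xi_E$ yields an exact triangle
\begin{equation}\label{eq:tri}
C_{\xi_E}\xrightarrow{(h_1^E,\,h_2^E)}\C^2\xrightarrow{([1_E],\,[e])}E.
\end{equation}
Here $h_1^E,h_2^E\in K^0(C_{\xi_E})$ are the pull-backs under $\ev$ of the basis of $K^0(\bK+\C1_E)$ dual to $[1],[e]$.

The quotient map $q_E\colon C_{\xi_E}\to C_{u_A}$ has the contractible kernel $C_0((0,1],\bK)$. It has a completely positive section, obtained by applying a unital section $A\to E$ pointwise. Thus $q_E$ is a KK-equivalence \cite[Sec.~19.5]{B}, and $h_1^E=[\ev]\circ q_E$. We put
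\[
\Psi_A([E]_s)=h_2^E\circ q_E^{-1}\in K^0(C_{u_A}).
\]
For nuclear $A$ the next result is contained in \cite[Secs.~4 and 5]{PS}, where the isomorphism is attributed to Skandalis. We give a proof that does not use nuclearity.

\begin{prop}\label{prop:psi}
The map $\Psi_A\colon\Ext_s(A)\to K^0(C_{u_A})$ is an isomorphism with $\Psi_A(\iota_A(1))=[\ev]$. For every extension $E$ of $A$,
\[
\bigl(\Ext_s(A),\iota_A(1),[E]_s,K_1(\fD(A))\bigr)\cong\bigl(K^0(C_{\xi_E}),h_1^E,h_2^E,K^1(C_{\xi_E})\bigr).
\]
\end{prop}

\begin{proof}
Let $E_1,E_2$ be extensions of $A$, and let $E_{12}\subset E_1\oplus E_2$ be their pull-back over $A$. Their sum is $E=E_{12}+\bM_2(\bK)$. The mapping cone $C_{12}$ of $(\bK\oplus\bK)^+\subset E_{12}$ maps to $C_{\xi_{E_1}}$, $C_{\xi_{E_2}}$ and $C_{\xi_E}$. These maps commute with the quotient maps onto $C_{u_A}$, all of which are KK-equivalences. On $C_{12}$ the pull-backs satisfy $h_2^E=h_2^{E_1}+h_2^{E_2}$, since both sides come from the class in $K^0((\bK\oplus\bK)^+)$ with values $0,1,1$ on $[1],[e\oplus0],[0\oplus e]$. Hence $\Psi_A$ is additive.

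Let $V$ be an isometry with $1-VV^*=e$. The class $\iota_A(-1)$ is represented by an extension $E$ that is split by the non-unital $*$-homomorphism $s=\Ad V\circ\rho$. Then $f\mapsto s\circ f$ represents $q_E^{-1}$. Since $s(1)=1-e$, we get $\Psi_A(\iota_A(-1))=-[\ev]$.

Next we restrict $\Psi_A([E]_s)$ to $SA\subset C_{u_A}$, for arbitrary $E$. Let $C'\subset C_{\xi_E}$ be the mapping cone of $\bK\subset E$. As above, the quotient map $q'\colon C'\to SA$ is a KK-equivalence, and the restriction in question is $[\ev]\circ q'^{-1}\in KK(SA,\bK)$. Consider the semisplit exact sequence
\[
0\to S\bK\to C'\xrightarrow{(q',\,\ev)}SA\oplus\bK\to0.
\]
Its $KK^1$-class has two components: the class $\partial$ of $S\bK\to SE\to SA$, and the invertible class $b$ of the cone extension of $\bK$. The class vanishes after composition with the quotient map, so $\partial\circ q'+b\circ[\ev]=0$. The restriction is therefore $-b^{-1}\circ\partial$. This is the image of the class of $E$ under an isomorphism $K^1(A)\cong K^0(SA)$ that does not depend on $E$.

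We have shown that $\Psi_A$ fits into a morphism from the last four terms of \eqref{eq:ext} to those of the Puppe sequence
\[
0\to K^1(C_{u_A})\to K^0(A)\xrightarrow{u_A^*}\Z\xrightarrow{\ev^*}K^0(C_{u_A})\to K^0(SA)\to0,
\]
in which the other three maps are isomorphisms. By the five lemma $\Psi_A$ is bijective. Both $K_1(\fD(A))$ and $K^1(C_{u_A})$ are isomorphic to $\ker u_A^*$. Composing with $q_E^*$ gives the last statement.
\end{proof}

We also need the converse, namely that every triangle with middle term $\C^2$ comes from an extension.

\begin{lem}\label{lem:simple}
For a separable $C^*$-algebra $B_0$ and $b\in K_0(B_0)$, there are a separable unital simple purely infinite $C^*$-algebra $B$ and a KK-equivalence $B_0\to B$ sending $b$ to $[1_B]$. If $B_0$ is nuclear, $B$ can be chosen nuclear.
\end{lem}

\begin{proof}
We may assume $B_0\ne0$. Represent $\mathcal{O}_2$ unitally on $\ell^2(\N)$ and put
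\[
B_1=B_0\otimes\bK+1\otimes\mathcal{O}_2\subset\cM(B_0\otimes\bK).
\]
This unital algebra is KK-equivalent to $B_0$, because $B_1\to\mathcal{O}_2$ splits and $\mathcal{O}_2$ is KK-contractible. Take an ample representation of $B_1$ on $H$, and let $B_2$ be the Cuntz--Pimsner algebra of the bimodule $H\otimes B_1$. By \cite[Rem.~1.3, Thm.~2.8 and the proof of Thm.~3.1]{Ku}, $B_2$ is simple and purely infinite, the inclusion $B_1\subset B_2$ is a KK-equivalence, and $B_2$ is nuclear if $B_1$ is. The image of $b$ is the class of a nonzero projection $p\in B_2$ \cite{C}. Put $B=pB_2p$.
\end{proof}

\begin{prop}\label{prop:conv}
Let $Z$ be separable and $\phi_1,\phi_2\in K^0(Z)$. There are an extension $\bK\to F\to B$, with $B$ simple and purely infinite, and a KK-equivalence $Z\to C_{\xi_F}$ that pulls $h_i^F$ back to $\phi_i$ for $i=1,2$.
\end{prop}

\begin{proof}
Choose an exact triangle $Z\xrightarrow{\phi_1}\C\xrightarrow{b}B_0$, and let $B$ be given by Lem.~\ref{lem:simple}. This triangle is isomorphic to $C_{u_B}\to\C\to B$. So there is a KK-equivalence $\alpha\in KK(Z,C_{u_B})$ with $[\ev]\circ\alpha=\phi_1$. By Prop.~\ref{prop:psi} there is an extension $F$ of $B$ with $\Psi_B([F]_s)=\phi_2\circ\alpha^{-1}$. The required KK-equivalence is $q_F^{-1}\circ\alpha$.
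\end{proof}

\section{Existence of strongly K-theoretic duals}

The following is Matsumoto's definition, read with the conventions of Section~4. For nuclear $A$ and $B$ it is the one used in \cite{M,PS}.

\begin{dfn}[{\cite[Def.~6.1]{M}}]\label{def:dual}
Let $\bK\to E\to A$ and $\bK\to F\to B$ be extensions of separable unital $C^*$-algebras. They are \emph{K-theoretic duals} if the sequence \eqref{eq:ext} is isomorphic to
\[
0\to K_1(F)\to K_1(B)\to K_0(\bK)\to K_0(F)\to K_0(B)\to0
\]
by an isomorphism sending $1\in\Z$ to $[e]$, and if the same holds with the two extensions interchanged. They are \emph{strongly K-theoretic duals} with respect to $\epsilon\in\{\pm1\}$ if these isomorphisms can be chosen to send $[E]_s$ to $\epsilon[1_F]$ and $[F]_s$ to $\epsilon[1_E]$.
\end{dfn}

\begin{rem}\label{rem:pointed}
As noted in \cite[Rem.~5.2]{PS}, strong duality amounts to isomorphisms
\begin{align}
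\bigl(\Ext_s(A),\iota_A(1),[E]_s,K_1(\fD(A))\bigr)&\cong\bigl(K_0(F),[e],\epsilon[1_F],K_1(F)\bigr),\label{eq:d1}\\
\bigl(\Ext_s(B),\iota_B(1),[F]_s,K_1(\fD(B))\bigr)&\cong\bigl(K_0(E),[e],\epsilon[1_E],K_1(E)\bigr).\label{eq:d2}
\end{align}
Indeed, such an isomorphism identifies the kernels and the cokernels of the two maps out of $\Z$. The common kernel is free, so the second term of each sequence is the direct sum of this kernel and the first term.
\end{rem}

\begin{thm}\label{thm:main}
Let $A$ be a separable unital $C^*$-algebra, let $\bK\to E\to A$ be a unital essential semisplit extension, and let $\epsilon\in\{\pm1\}$. The following are equivalent:
\begin{enumerate}[(i)]
\item $K^0(A)$ and $K^1(A)$ are countable.
\item The extension has a K-theoretic dual.
\item The extension has a strongly K-theoretic dual $\bK\to F\to B$ with respect to $\epsilon$, with $B$ simple and purely infinite.
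\end{enumerate}
If $A$ has a nuclear Spanier--Whitehead K-dual $D(A)$, then these conditions hold, and $B$ can be chosen nuclear and KK-equivalent to $SD(A)$.
\end{thm}

The next proposition takes the place of the dual triangle of \cite{PS} when no Spanier--Whitehead K-dual is available.

\begin{prop}\label{prop:tri}
Let $C\xrightarrow{h}\C^2\xrightarrow{g}E$ be an exact triangle of separable $C^*$-algebras, and assume that $K^*(C)$ is countable. Then there is an exact triangle $C'\xrightarrow{h'}\C^2\xrightarrow{g'}E'$ of separable $C^*$-algebras such that, in terms of the components of the morphisms,
\begin{align*}
\bigl(K_0(E'),g_1',g_2',K_1(E')\bigr)&\cong\bigl(K^0(C),h_1,h_2,K^1(C)\bigr),\\
\bigl(K^0(C'),h_1',h_2',K^1(C')\bigr)&\cong\bigl(K_0(E),g_1,g_2,K_1(E)\bigr).
\end{align*}
\end{prop}

\begin{proof}
Choose a countable free resolution $0\to\Z^{(I_1)}\to\Z^{(I_0)}\xrightarrow{p}K^0(C)\to0$ and a corresponding exact triangle $c_0(I_1)\to c_0(I_0)\to L_0$. Then $L_0$ satisfies the UCT, $K_0(L_0)=K^0(C)$ and $K_1(L_0)=0$. The element
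\[
p\in\Hom(\Z^{(I_0)},K^0(C))=K^0(c_0(I_0)\otimes C)
\]
pulls back to zero on $c_0(I_1)\otimes C$. Hence it comes from a class $\nu\in K^0(L_0\otimes C)$. Let $L=L_0\oplus L_1$, where $L_1$ is a UCT algebra with $K_0(L_1)=0$ and $K_1(L_1)=K^1(C)$, and extend $\nu$ by zero. By construction,
\[
\nu\circ(x\otimes1_C)=x\qquad\text{for all }x\in K_0(L)=K^0(C).
\]

Let $b\in KK(\C^2,L)$ have the components $h_1,h_2\in K_0(L)$, and choose an exact triangle
\[
J\xrightarrow{a}\C^2\xrightarrow{b}L.
\]
The algebra $J$ satisfies the UCT. For $\chi=(a_1,a_2)\in K^0(J)^2=K^0(J\otimes\C^2)$, we compute
\[
\chi\circ(1_J\otimes h)=a_1\otimes h_1+a_2\otimes h_2=\nu\circ((b\circ a)\otimes1_C)=0.
\]
Since $J\otimes C\to J\otimes\C^2\to J\otimes E$ is exact, there is $\nu'\in K^0(J\otimes E)$ with $\chi=\nu'\circ(1_J\otimes g)$. The homomorphism
\[
\beta^0\colon K_0(E)\to K^0(J),\qquad\beta^0(x)=\nu'\circ(1_J\otimes x),
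\]
then satisfies $\beta^0(g_i)=a_i$.

Apply Thm.~\ref{thm:real} with $M^i=K_i(E)$, this $\beta^0$, and $\beta^1=0$. We obtain a $K_*$-equivalence $\gamma\in KK(J,C')$ and isomorphisms $K^i(C')\cong K_i(E)$. Let $h_i'\in K^0(C')$ correspond to $g_i$. This gives the second isomorphism of the statement, and $h'\circ\gamma=a$.

Complete $h'$ to an exact triangle $C'\xrightarrow{h'}\C^2\xrightarrow{g'}E'$. The pair $(\gamma,1_{\C^2})$ extends to a morphism of triangles. Its third component $\gamma'\in KK(L,E')$ satisfies $\gamma'\circ b=g'$, and it is a $K_*$-equivalence by the five lemma. This gives the first isomorphism.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Clearly (iii) implies (ii). If (ii) holds, then so does \eqref{eq:swap}, and (i) follows because $B$ is separable.

Assume (i). By the Puppe sequence, $K^*(C_{\xi_E})\cong K^*(C_{u_A})$ is countable. Apply Prop.~\ref{prop:tri} to the triangle \eqref{eq:tri}. Then apply Prop.~\ref{prop:conv} to $C'$ with
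\[
\phi_1=\epsilon h_2',\qquad\phi_2=h_1'.
\]
We obtain an extension $\bK\to F\to B$ and a KK-equivalence $C'\to C_{\xi_F}$. Together with the automorphism $(x_1,x_2)\mapsto(\epsilon x_2,x_1)$ of $\C^2$ in $KK$, it extends to an isomorphism of triangles. The resulting KK-equivalence $E'\to F$ sends $g_1'$ to $[e]$ and $g_2'$ to $\epsilon[1_F]$. Prop.~\ref{prop:psi} now yields
\begin{align*}
\bigl(\Ext_s(A),\iota_A(1),[E]_s,K_1(\fD(A))\bigr)&\cong\bigl(K_0(E'),g_1',g_2',K_1(E')\bigr)\\
&\cong\bigl(K_0(F),[e],\epsilon[1_F],K_1(F)\bigr),\\
\bigl(\Ext_s(B),\iota_B(1),[F]_s,K_1(\fD(B))\bigr)&\cong\bigl(K^0(C'),\epsilon h_2',h_1',K^1(C')\bigr)\\
&\cong\bigl(K_0(E),\epsilon[e],[1_E],K_1(E)\bigr).
\end{align*}
The first isomorphism is \eqref{eq:d1}. The second becomes \eqref{eq:d2} after multiplication by $\epsilon$. This proves (iii).

Finally, suppose that $A$ has a nuclear dual $D(A)$. Then $K^*(A)\cong K_*(D(A))$ is countable. By \cite{BEL}, $KK$ is the homotopy category of a stable $\infty$-category whose symmetric monoidal structure is exact in each variable. Hence the dualizable objects form a triangulated subcategory on which $D$ is exact; for nuclear UCT algebras this exactness is \cite[Thm.~1.1]{PS}. So the dual triangle $D(E)\to\C^2\to D(C_{\xi_E})$ satisfies the conclusion of Prop.~\ref{prop:tri}, and we may use it in the argument above. Up to sign, $\phi_1$ is then the dual of $\bK\to E$, so we can take $B_0=SD(A)$ in the proof of Prop.~\ref{prop:conv}. By Lem.~\ref{lem:simple}, $B$ can be chosen nuclear.
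\end{proof}

\begin{ex}\label{ex:fg}
Apply Thm.~\ref{thm:real} with $\beta^i=0$, and then Lem.~\ref{lem:simple}. This shows that any four countable abelian groups are the K-theory and K-homology groups of a separable unital simple purely infinite algebra $A$. By Thm.~\ref{thm:main}, every extension of such an $A$ has a strongly K-theoretic dual. We may for instance take $K_0(A)=K^1(A)=\mathbb{Q}$ and $K_1(A)=K^0(A)=0$. Thus finite generation is not necessary.

It is not sufficient either. Choose $Z$ with $K_*(Z)=0$ and $K^0(Z)=\Z$, and let $A$ be unital and KK-equivalent to $c_0(\N)\otimes Z$. Then $K_*(A)=0$, but $K^0(A)=\Z^\N$ is uncountable. No extension of $A$ has a K-theoretic dual.
\end{ex}

\begin{ex}\label{ex:nosw}
Take $Q=\C$ in Cor.~\ref{cor:factor}~(1), and let $A$ be unital and KK-equivalent to $Q_\infty$. Then $K_0(A)=\Z$, $K_1(A)=0$ and $K^*(A)=0$. So every extension of $A$ has a strongly K-theoretic dual. By \eqref{eq:swap}, the quotient $B$ of any dual has $K_*(B)=0$ and $K^1(B)=\Z$. In particular $B$ cannot satisfy the UCT.

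The generator $x\in KK(\C,A)$ factors through $j_\C\colon\C\to X$. Let $Y$ be separable and $\nu\in K^*(Y\otimes A)$. Then $\nu\circ(1_Y\otimes x)$ is the pull-back of $\nu$ along
\[
Y\xrightarrow{j_Y}Y\otimes_{\max}X\to Y\otimes X\to Y\otimes A,
\]
and it vanishes by Prop.~\ref{prop:kill}. A duality class $\nu$ would induce an isomorphism $K_*(A)\to K^*(Y)$. Hence $A$ has no Spanier--Whitehead K-dual, although all four of its groups are finitely generated.
\end{ex}

\section{Appendix}

\subsection{Bases and sparse matrices}

\begin{lem}\label{lem:basis}
Let $P$ be a countable free abelian group, and let $\lambda_1,\lambda_2,\ldots\in\Hom(P,\Z)$. Then $P$ has a basis on which every $\lambda_n$ is finitely supported.
\end{lem}

\begin{proof}
Enumerate $P=\{x_1,x_2,\dots\}$ and put $P^{(0)}=P$. We construct decompositions $P^{(n-1)}=L_n\oplus P^{(n)}$ such that $L_n$ has finite rank, $x_n\in L_1\oplus\dots\oplus L_n$, and $\lambda_n$ vanishes on $P^{(n)}$.

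The group $P^{(n-1)}$ is free. So $P^{(n-1)}=L'\oplus P'$, where $L'$ has finite rank and contains the component of $x_n$ in $P^{(n-1)}$. Put $P^{(n)}=P'\cap\ker\lambda_n$. Since $\lambda_n(P')$ is free, $P'=L''\oplus P^{(n)}$ with $L''$ of rank at most one. Put $L_n=L'\oplus L''$.

Now $P=\bigoplus_nL_n$, and $\lambda_n$ vanishes on $L_m$ for $m>n$. The union of bases of the $L_n$ is the required basis.
\end{proof}

The next lemma is the familiar device of lowering the degree of a graph by replacing vertices with paths.

\begin{lem}\label{lem:sparse}
For a locally finite matrix $\Lambda$, there is a sparse matrix of the form $U(\Lambda\oplus1)V$. Here $1$ is a countable identity matrix, and $U,V$ are locally finite with locally finite inverses.
\end{lem}

\begin{proof}
We identify the elements of $I_0$ and $I_1$ with basis vectors. For $k\in I_0$, write the $k$-th column without cancellation as $c_{k,1}+\dots+c_{k,m_k}$, where $m_k\ge1$ and each $c_{k,a}$ is $0$ or $\pm l$ for some $l\in I_1$. Introduce new index sets
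\[
I_0'=\{x_{k,a}\mid k\in I_0,\ 1\le a\le m_k\},\qquad I_1'=I_1\sqcup\{y_{k,a}\mid k\in I_0,\ 1\le a<m_k\}.
\]
With $y_{k,0}=y_{k,m_k}=0$, define
\[
\Lambda'x_{k,a}=c_{k,a}+y_{k,a}-y_{k,a-1}.
\]
The columns of $\Lambda'$ have weight at most $3$. The old rows keep their weights, and the new rows have weight $2$.

In the source, replace the basis vector $x_{k,a}$ by $x_{k,1}+\dots+x_{k,a}$. In the target, replace $y_{k,a}$ by $y_{k,a}+c_{k,1}+\dots+c_{k,a}$ for $1\le a<m_k$. In the new bases $\Lambda'$ becomes $\Lambda\oplus1$. The first base change is block diagonal with finite blocks. The second has the form $1+R$ with $R^2=0$, and $R$ is locally finite because $\Lambda$ is. So both base changes and their inverses are locally finite.

Now apply the same operation to the transpose of $\Lambda'$. This brings the weights of the rows down to at most $3$, keeps the weights of the existing columns, and adds columns of weight $2$.
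\end{proof}

\subsection{Proof of Prop.~\ref{prop:pres}}

Put $G_i=K_i(J)$. By the UCT \cite{RS}, $J$ is KK-equivalent to $J_0\oplus J_1$, where $J_i$ satisfies the UCT and has K-theory $G_i$ concentrated in degree $i$. Applying the UCT to each summand gives an isomorphism
\begin{equation}\label{eq:uct}
KK(J,c_0(I))\cong\Hom(G_0,\Z^{(I)})\oplus\Ext^1_\Z(G_1,\Z^{(I)}),
\end{equation}
natural for KK-morphisms between the algebras $c_0(I)$, including $\C$. We compute $\Ext^1_\Z(G_1,-)$ from a countable free resolution $0\to R_1\to R_0\to G_1\to0$.

Choose a resolution $0\to P_1\to P_0\xrightarrow{p}M\to0$ by free abelian groups of countably infinite rank. Since $P_0$ is free, $\beta\circ p$ is represented under \eqref{eq:uct} by bilinear maps
\[
b'\colon G_0\times P_0\to\Z,\qquad b''\colon R_1\times P_0\to\Z.
\]
The map $\beta\circ p$ vanishes on the free group $P_1$. So $b'$ vanishes on $G_0\times P_1$, and there is a bilinear map $c\colon R_0\times P_1\to\Z$ that agrees with $b''$ on $R_1\times P_1$.

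By Lem.~\ref{lem:basis}, $P_0$ has a basis $I_0$ on which all $b'(g,-)$ and $b''(r,-)$ are finitely supported. By the same lemma, $P_1$ has a basis $I_1$ on which all $c(r,-)$, and the restrictions of all coordinate functionals of $I_0$, are finitely supported. Let $P_i^\vee$ be the group of functionals on $P_i$ that are finitely supported on $I_i$, and identify it with $K_0(c_0(I_i))$. Restriction defines a map $\Lambda\colon P_0^\vee\to P_1^\vee$. Its matrix is locally finite, and $\Lambda^t$ is the inclusion $P_1\to P_0$.

The maps $b'\colon G_0\to P_0^\vee$ and $b''\colon R_1\to P_0^\vee$ define an element $a\in KK(J,c_0(I_0))$ via \eqref{eq:uct}. By naturality, $a^*(x)=\beta(p(x))$ for $x\in P_0$. Moreover $\Lambda\circ b'=0$, and $\Lambda\circ b''$ extends to $c\colon R_0\to P_1^\vee$. Hence $\Lambda\circ a=0$.

Thus $(\Lambda,p,a)$ has all the required properties except sparseness. With $U,V$ as in Lem.~\ref{lem:sparse}, replace it by
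\[
\bigl(U(\Lambda\oplus1)V,\ \ (p,0)\circ(V^{-1})^t,\ \ V^{-1}\circ(a,0)\bigr).
\]
The exact sequence and the two identities are preserved, and the new matrix is sparse. \qed

\end{document}
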